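\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-existence of solitary water waves]{Non-existence of capillary and supercritical solitary water waves in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a fully localized solitary wave on three-dimensional water of finite depth $h$ travels strictly slower than $\sqrt{gh}$, whatever the surface tension. In particular, there are no pure capillary solitary waves in finite depth. The waves may be large and overhanging, and no symmetry or pointwise decay rate is assumed. In dimension $n\ge4$, we prove that the speed is at most $\sqrt{gh}$. The capillary result is also extended to time-periodic flows and to flows with localized vorticity.
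\end{abstract}

\section{Introduction and main results}\label{sec1}

This paper deals with waves of permanent form on a perfect fluid of finite depth. Points of $\R^n$ are written $(x,z)\in\R^{n-1}\times\R$, the physical case being $n=3$. In a frame travelling at speed $c>0$ in the direction $x_1$, the fluid fills a domain $\Omega$ between the flat bottom $B=\{z=0\}$ and a free surface $S$. The velocity potential $\phi$ solves
\begin{equation}\label{ww}
\left\{\begin{array}{rcll}
\Delta\phi&=&0&\text{in }\Omega,\\[2pt]
\phi_z&=&0&\text{on }B,\\[2pt]
\partial_\nu\phi&=&c\,\nu_1&\text{on }S,\\[2pt]
c\,\phi_{x_1}-\frac12|\nabla\phi|^2&=&g\,(z-h)+\sigma\kappa&\text{on }S.
\end{array}\right.
\end{equation}
Here $\nu=(\nu',\nu_z)$ is the outer unit normal and $\kappa=\dv_S\nu$. The constants $h>0$, $g\ge0$ and $\sigma\ge0$ are the depth at rest, the gravity and the surface tension. The \emph{trivial} solution is $\Omega=\Omega_*:=\{0<z<h\}$ with $\phi$ constant.

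A basic question is to find the parameters for which \eqref{ww} has solitary waves; see \cite{Survey} for an overview. When $n=2$, there are solitary gravity waves, with supercritical speeds $c>\sqrt{gh}$ (Amick and Toland \cite{AT}), and solitary gravity-capillary waves (Amick and Kirchg\"assner \cite{AK}). In infinite depth there are none if only one of the two forces acts (Hur \cite{Hur}, Ifrim and Tataru \cite{IT}). The remaining planar case, that of pure capillary waves ($g=0$) in finite depth, was settled by Ifrim, Pineau, Tataru and Taylor \cite{IPTT}: again there is no solitary wave. These non-existence proofs rely on conformal mappings.

When $n=3$, one looks for \emph{fully localized} waves, which decay in all horizontal directions. Such waves were constructed by Groves and Sun \cite{GS} and by Buffoni, Groves, Sun and Wahl\'en \cite{BGSW} for $\sigma>gh^2/3$, and by Buffoni, Groves and Wahl\'en \cite{BGW} for $0<\sigma<gh^2/3$. All of them have $c<\sqrt{gh}$. For $\sigma=0$, Craig \cite{Craig} excluded waves of one sign. Very recently, Lokharu and Nilsson \cite{LN} removed the sign condition by means of an anisotropic integral identity, in the spirit of the work of de Bouard and Saut \cite{dBS} on the KP-II equation.

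To our knowledge, two questions have remained open for $n=3$ and $\sigma>0$. Does the theorem of \cite{IPTT} have a three-dimensional counterpart? Can a fully localized wave reach the speed $\sqrt{gh}$? We answer both.

\medskip

By a \emph{solitary wave} we mean a solution $(\Omega,\phi)$ of \eqref{ww} with the following two properties.
\begin{itemize}
\item[(H1)] The set $\Omega$ is open and connected, its boundary $B\cup S$ is of class $C^2$, and $\{0<z<h_0\}\subset\Omega\subset\{0<z<H\}$ for some $0<h_0<h<H$. There is $R_0>0$ such that
\[
\Omega\cap\{|x|>R_0\}=\big\{|x|>R_0,\ 0<z<h+\eta(x)\big\},
\]
where $\eta$ belongs to $C^2(\{|x|>R_0\})$ and to $H^1(\{|x|>R_0\})$.
\item[(H2)] $\phi\in C^1(\overline\Omega)$ and $\nabla\phi\in L^2(\Omega)$.
\end{itemize}
Thus the wave has finite energy and a square integrable elevation. Over $\{|x|\le R_0\}$, the surface may overhang and may have any topology. We make no assumption of smallness, symmetry or sign.

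Our main result is the following.

\begin{theorem}\label{main}{\rm(Speed limit)}
Let $n=3$, $g\ge0$ and $\sigma\ge0$. If $c^2\ge gh$, then every solitary wave is trivial.
\end{theorem}

The bound is sharp when $\sigma>gh^2/3>0$, since the waves of \cite{GS,BGSW} have speeds arbitrarily close to $\sqrt{gh}$. Taking $g=0$, we obtain the three-dimensional version of \cite{IPTT}.

\begin{corollary}\label{cap}{\rm(No capillary solitary waves)}
Let $n=3$ and $g=0$. Then every solitary wave is trivial, whatever the values of $c>0$, $h>0$ and $\sigma\ge0$.
\end{corollary}

Together with \cite{LN}, this shows that fully localized waves in finite depth need both gravity and surface tension. In Section~\ref{sec4} we extend Corollary~\ref{cap} to flows which are time-periodic in the moving frame and may carry localized vorticity.

\medskip

Our approach comes from the half-space theorem for the Allen--Cahn equation of Hamel, Liu, Sicbaldi, Wang and Wei \cite{HLSWW}. They apply a balancing formula with the vertical translation field. By Modica's inequality, the flux through a horizontal plane has a sign. In low dimensions the lateral flux cannot compensate for it, so it vanishes, and the equality case gives rigidity.

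Here we take the flux of vertical momentum through the bottom. Bernoulli's law plays the part of Modica's inequality: up to a horizontal derivative, the dynamic pressure on $B$ is $-\frac12|\nabla\phi|^2\le0$. In integrated form, this balance is one of the conservation laws of Benjamin and Olver \cite{BO}.

The difficulty is that the lateral flux now contains terms which are linear in the solution. They are not negligible, and the balancing formula alone cannot give rigidity when $g>0$, since solitary waves do exist. We eliminate the potential from these terms by testing the kinematic condition against harmonic functions, as in \cite{AFM}. We then use an idea of Gravejat \cite{G1,G2} for the Gross--Pitaevskii equation (see also Mari\c s \cite{Maris}): at supersonic speeds, finite energy forces the Fourier transform of the nonlinear terms to vanish along a set which reaches the origin. The sign of the flux is what makes this impossible.

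To state the outcome, we extend $\eta$ to $\R^{n-1}$ by
\begin{equation}\label{defeta}
\eta(x)=\int_0^H\chi(x,z)\,dz,\qquad\chi=\mathbf 1_\Omega-\mathbf 1_{\Omega_*},
\end{equation}
so that $\eta\in L^2(\R^{n-1})$. We write $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. Asymptotic relations as $\xi\to0$ are understood outside a set of measure zero. Finally, we set
\[
\beta=\frac12\int_B|\nabla\phi|^2,\qquad
D(\xi)=c^2\xi_1^2-(g+\sigma|\xi|^2)\,|\xi|\tanh(h|\xi|).
\]
Our result in arbitrary dimension is the following.

\begin{theorem}\label{main2}
Let $n\ge3$ and let $(\Omega,\phi)$ be a non-trivial solitary wave. Then $0<\beta<+\infty$, and there is $P\in\R^{n-1}$ with $cP_1=\int_\Omega|\nabla\phi|^2>0$ such that
\begin{equation}\label{key}
D(\xi)\,\widehat\eta(\xi)=h\beta\,|\xi|^2+c\,\xi_1\,P\cdot\xi+o(|\xi|^2)\quad\text{as }\xi\to0.
\end{equation}
Moreover, $c^2\le gh$. In particular, $g>0$.
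\end{theorem}

Formula \eqref{key} also gives information on the waves which do exist. The next statement extends Craig's theorem to arbitrary surface tension. A sign-change theorem in infinite depth is due to Wheeler \cite{Wheeler}.

\begin{corollary}\label{sign}
Let $n\ge3$ and let $(\Omega,\phi)$ be a non-trivial solitary wave with $c^2<gh$, which is automatic if $n=3$. Then
\[
\int_{\R^{n-1}}\max(\eta,0)\,dx=\int_{\R^{n-1}}\max(-\eta,0)\,dx=+\infty .
\]
In particular, $\eta$ changes sign outside every ball, and it is not $O(|x|^{1-n-\varepsilon})$ at infinity for any $\varepsilon>0$.
\end{corollary}

\begin{remark}{\rm
Localization is essential in these results. Indeed, \eqref{ww} has periodic pure capillary waves \cite{Kin}, and the planar waves of \cite{AT} give supercritical solutions in $\R^3$ which do not depend on $x_2$.

We do not settle the existence of three-dimensional pure capillary solitary waves in infinite depth, where there is no bottom to provide a sign. Nor do we settle, for $0<\sigma<gh^2/3$, the speeds between the least linear phase speed and $\sqrt{gh}$.}
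\end{remark}

\noindent{\bf Outline of the paper.} In Section~\ref{sec2} we derive the balancing formula and prove Theorem~\ref{main2} and Corollary~\ref{sign}. Section~\ref{sec3} contains the proof of Theorem~\ref{main}. Time-periodic and rotational flows are treated in Section~\ref{sec4}.

\section{Solitary waves in general dimension: proof of Theorem~\ref{main2} and its corollary}\label{sec2}

In this section, $(\Omega,\phi)$ is a solitary wave. Functions of $x$ are also regarded as functions of $(x,z)$, and we write $k=|\xi|$. We first check that the quadratic quantities used below are integrable. Set
\[
b(x)=\phi(x,0),\qquad\theta=\phi-b,\qquad
\psi(x)=b(x)+\int_{\{z:\,(x,z)\in\Omega\}}\phi_z(x,z)\,dz .
\]
Where $S$ is a graph, $\psi$ is the trace of $\phi$ on $S$.

The even reflection of $\phi$ across $B$ is harmonic in $\{|z|<h_0\}$. By the mean value inequality, $|\nabla b(x)|^2$ is at most a constant times the integral of $|\nabla\phi|^2$ over the half-ball of radius $h_0$ centered at $(x,0)$. Hence $b$ is smooth and $\nabla b\in L^2\cap L^\infty(\R^{n-1})$. In particular,
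\[
\beta=\frac12\int_{\R^{n-1}}|\nabla b|^2\,dx<+\infty .
\]
By the Cauchy--Schwarz inequality, $\psi-b\in L^2(\R^{n-1})$. Thus $\psi$ is a tempered distribution, $\widehat\psi$ is a function away from the origin, and
\begin{equation}\label{psiL2}
\int_{\{0<k<1\}}k^2\,|\widehat\psi(\xi)|^2\,d\xi<+\infty .
\end{equation}

For $|x|>R_0$ and $0\le z\le h+\eta(x)$, one has
\[
\theta(x,z)^2\le H\int_0^{h+\eta(x)}\phi_z(x,s)^2\,ds .
\]
Therefore $\theta\in H^1(\Omega)$, and $x\mapsto\theta(x,h+\eta(x))$ is square integrable on $\{|x|>R_0\}$. On the graphical part of $S$,
\[
\nu_z\,dS=dx,\qquad\nu'\,dS=-\nabla\eta\,dx,\qquad(1-\nu_z)\,dS\le\tfrac12|\nabla\eta|^2\,dx ,
\]
and the rest of $S$ is compact. It follows that
\begin{equation}\label{L1}
\int_S(1-\nu_z)+\int_S|\theta|\big(|\nu'|+|\nu_z|\,|z-h|\big)+\int_{\R^n}|\chi|\big(|z-h|+|\nabla b|\big)<+\infty .
\end{equation}

We now come to the balancing formula.

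\begin{proposition}\label{bal}
There is a finite $\R^{n-1}$-valued measure $\mu$ on $\R^{n-1}$ such that
\begin{equation}\label{balance}
c\,\psi_{x_1}-g\,\eta+\sigma\Delta\eta=\frac12|\nabla b|^2+\dv\mu
\end{equation}
in the sense of distributions. Consequently,
\begin{equation}\label{F1}
ic\,\xi_1\widehat\psi(\xi)-(g+\sigma k^2)\,\widehat\eta(\xi)=\beta+o(1)\quad\text{as }\xi\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $q=c\,\phi_{x_1}-\frac12|\nabla\phi|^2$, and consider the flux of vertical momentum
\[
J=\phi_z\,(\nabla\phi-c\,e_1)+q\,e_z .
\]
This field is continuous in $\overline\Omega$, and $\dv J=0$ in $\Omega$ because $\phi$ is harmonic. The boundary conditions give
\[
J\cdot\nu=\big(g(z-h)+\sigma\kappa\big)\nu_z\ \text{ on }S,\qquad
J\cdot e_z=c\,b_{x_1}-\tfrac12|\nabla b|^2\ \text{ on }B .
\]
Let $\zeta\in C_c^\infty(\R^{n-1})$. The divergence theorem applied to $\zeta J$ yields
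\begin{multline}\label{b1}
\int_\Omega\phi_z\,\nabla_x\phi\cdot\nabla\zeta-c\int(\psi-b)\,\zeta_{x_1}\,dx\\
=\int_S\zeta\,\big(g(z-h)+\sigma\kappa\big)\nu_z-\int\zeta\,\Big(c\,b_{x_1}-\frac12|\nabla b|^2\Big)dx .
\end{multline}
Applying it to $\zeta\,(z-h)\,e_z$ and to $\nabla\zeta$, we also get
\[
\int_S\zeta\,(z-h)\,\nu_z=\int\eta\,\zeta\,dx,\qquad
\int_S\nu'\cdot\nabla\zeta=\int\eta\,\Delta\zeta\,dx .
\]
The first variation formula on $S$ gives
\[
\int_S\zeta\kappa\,\nu_z=\int_S\dv_S(\zeta e_z)=-\int_S\nu_z\,\nu'\cdot\nabla\zeta ,
\]
so that
\begin{equation}\label{kappa}
\int_S\zeta\kappa\,\nu_z=-\int\eta\,\Delta\zeta\,dx+\int_S(1-\nu_z)\,\nu'\cdot\nabla\zeta .
\end{equation}
Inserting these identities into \eqref{b1}, we obtain \eqref{balance}, with $\mu$ defined by
\begin{equation}\label{defmu}
\int Y\cdot d\mu=\int_\Omega\phi_z\,\nabla_x\phi\cdot Y-\sigma\int_S(1-\nu_z)\,\nu'\cdot Y
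\end{equation}
for $Y\in C_c(\R^{n-1};\R^{n-1})$. This measure is finite by (H2) and \eqref{L1}.

All terms in \eqref{balance} are tempered distributions. The Fourier transform of $\frac12|\nabla b|^2$ is continuous and equals $\beta$ at the origin, while that of $\dv\mu$ is $O(k)$. This proves \eqref{F1}.
\end{proof}

The equality case is rigid.

\begin{lemma}\label{rigid}
If $\beta=0$, then the wave is trivial.
\end{lemma}

\begin{proof}
If $\beta=0$, then $\phi$ is constant on $B$, and $\phi_z=0$ there. By unique continuation, $\phi$ is constant in the connected set $\Omega$. Since $c>0$, the third equation in \eqref{ww} gives $\nu_1=0$ on $S$. Hence $\chi$ does not depend on $x_1$. As $|\chi|\,|z-h|$ is integrable, $\chi=0$ almost everywhere, and so $\Omega=\Omega_*$.
\end{proof}

Next we derive a second relation between $\widehat\psi$ and $\widehat\eta$. It involves the horizontal impulse
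\[
P=\int_{\R^{n-1}}\eta\,\nabla b\,dx+\int_S\theta\,\nu' ,
\]
which is well defined by \eqref{L1}.

\begin{lemma}\label{kin}
One has
\begin{equation}\label{F2}
k\tanh(hk)\,\widehat\psi(\xi)+ic\,\xi_1\widehat\eta(\xi)=i\,P\cdot\xi+o(k)\quad\text{as }\xi\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\in C_c^\infty(\R^{n-1}\setminus\{0\})$ and
\[
\Psi(x,z)=\int\alpha(\xi)\,e^{-i\xi\cdot x}\cosh(kz)\,d\xi,\qquad\zeta(x)=\Psi_z(x,h).
\]
The function $\Psi$ is harmonic and $\Psi_z=0$ on $B$. Together with its derivatives, it decays faster than any power of $|x|$, uniformly for $0\le z\le H$. In view of the bounds obtained at the beginning of this section, the integrations by parts below are justified by cutting off at $|x|\simeq R$ and letting $R\to+\infty$.

The first three equations in \eqref{ww} give
\begin{equation}\label{g1}
\int_\Omega\nabla\phi\cdot\nabla\Psi=c\int_S\Psi\,\nu_1=c\int_\Omega\Psi_{x_1}=c\int_{\R^n}\chi\,\Psi_{x_1}.
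\end{equation}
On the other hand, $\phi=b+\theta$, with $\theta=0$ on $B$. Since $\Psi$ is harmonic,
\begin{equation}\label{g2}
\int_\Omega\nabla\phi\cdot\nabla\Psi=\int_{\Omega_*}\nabla b\cdot\nabla_x\Psi+\int_{\R^n}\chi\,\nabla b\cdot\nabla_x\Psi+\int_S\theta\,\partial_\nu\Psi .
\end{equation}
Moreover,
\[
\int_{\Omega_*}\nabla b\cdot\nabla_x\Psi=\int_{\Omega_*}b\,\Psi_{zz}=\int b\,\zeta\,dx,\qquad
\int_S\theta\,\zeta\,\nu_z=\int_\Omega\zeta\,\phi_z=\int(\psi-b)\,\zeta\,dx .
\]
Comparing \eqref{g1} and \eqref{g2}, we find
\begin{multline*}
\int\psi\,\zeta\,dx-c\int\eta(x)\,\Psi_{x_1}(x,h)\,dx
=-\int_{\R^n}\chi\,\nabla b\cdot\nabla_x\Psi-\int_S\theta\,\nu'\cdot\nabla_x\Psi\\
-\int_S\theta\,\nu_z\,(\Psi_z-\zeta)+c\int_{\R^n}\chi\,\big(\Psi_{x_1}-\Psi_{x_1}(x,h)\big).
\end{multline*}
By \eqref{L1}, Fubini's theorem applies to each term on the right. Since $\alpha$ is arbitrary, for almost every $\xi$ there holds
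\begin{align*}
k\sinh(hk)\,\widehat\psi&+ic\,\xi_1\cosh(hk)\,\widehat\eta\\
&=i\xi\cdot\Big(\int_{\R^n}\chi\,\nabla b\;e^{-i\xi\cdot x}\cosh(kz)+\int_S\theta\,\nu'\,e^{-i\xi\cdot x}\cosh(kz)\Big)\\
&\quad-k\int_S\theta\,\nu_z\,e^{-i\xi\cdot x}\big(\sinh(kz)-\sinh(kh)\big)\\
&\quad-ic\,\xi_1\int_{\R^n}\chi\,e^{-i\xi\cdot x}\big(\cosh(kz)-\cosh(kh)\big).
\end{align*}
By dominated convergence, the vector in the large parentheses tends to $P$ as $\xi\to0$. By \eqref{L1} again, the last two terms are $O(k^2)$ and $O(k^3)$. Dividing by $\cosh(hk)$ gives \eqref{F2}.
\end{proof}

The last ingredient is the classical relation between impulse and kinetic energy. We check that it holds without any decay assumption on $\phi$ itself.

\begin{lemma}\label{energy}
One has $c\,P_1=\int_\Omega|\nabla\phi|^2$.
\end{lemma}

\begin{proof}
For every $f\in C^1(\overline\Omega)$ vanishing for large $|x|$,
\[
\int_\Omega\nabla\phi\cdot\nabla f=c\int_Sf\,\nu_1 .
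\]
There are functions $b_j\in C_c^\infty(\R^{n-1})$ such that $\nabla b_j\to\nabla b$ in $L^2(\R^{n-1})$. Indeed, the difference between $\nabla b$ and its orthogonal projection on the closure of such gradients is square integrable, curl-free and divergence-free, hence zero.

Let $\rho\in C_c^\infty(\R^{n-1})$ be equal to $1$ near the origin, and take $f_j=\rho(x/j)\,\theta+b_j$. Since $\theta\in H^1(\Omega)$, we have $\nabla f_j\to\nabla\phi$ in $L^2(\Omega)$. Furthermore,
\[
\int_Sf_j\,\nu_1=\int_S\rho(x/j)\,\theta\,\nu_1+\int\eta\,\partial_{x_1}b_j\,dx\ \longrightarrow\ P_1 ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main2}$]
Lemma~\ref{rigid} gives $\beta>0$. Hence $\phi$ is not constant, and $cP_1>0$ by Lemma~\ref{energy}. Multiply \eqref{F1} by $k\tanh(hk)=hk^2+O(k^4)$, multiply \eqref{F2} by $ic\,\xi_1$, and subtract. The terms in $\widehat\psi$ cancel, and we obtain \eqref{key}.

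Write $\xi=k\omega$ with $|\omega|=1$, and set
\[
\Lambda(k)=(g+\sigma k^2)\,\frac{\tanh(hk)}{k},\qquad Q(\omega)=h\beta+c\,\omega_1\,P\cdot\omega .
\]
Then $\Lambda\ge0$, $\Lambda(k)\to gh$ as $k\to0$, and \eqref{key} becomes
\begin{equation}\label{polar}
\big(c^2\omega_1^2-\Lambda(k)\big)\,\widehat\eta(k\omega)=Q(\omega)+o(1)\quad\text{as }k\to0,
\end{equation}
uniformly in $\omega$.

Suppose that $c^2>gh$, and let $a=\sqrt{gh}/c\in[0,1)$. Since $n\ge3$, there is a unit vector $e\in\R^{n-1}$ which is orthogonal to $e_1$ and satisfies $P\cdot e\ge0$. For $\omega^*=a\,e_1+\sqrt{1-a^2}\,e$, we have
\[
Q(\omega^*)=h\beta+a^2\,cP_1+c\,a\sqrt{1-a^2}\;P\cdot e\ \ge\ h\beta>0 .
\]
Hence there are $k_0>0$ and an open neighborhood $N$ of $\omega^*$ in the unit sphere of $\R^{n-1}$ such that the right-hand side of \eqref{polar} has modulus at least $h\beta/2$ for $0<k<k_0$ and $\omega\in N$.

Put $a_k=\sqrt{\Lambda(k)}/c$, so that $a_k\to a$ as $k\to0$. After decreasing $k_0$, we may assume that $a_k<1$ and that $N$ meets $\{\omega_1=a_k\}$ for all $k<k_0$. Since $|c^2\omega_1^2-\Lambda(k)|\le2c^2|\omega_1-a_k|$, it follows that
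\[
|\widehat\eta(k\omega)|\ge\frac{h\beta}{4c^2\,|\omega_1-a_k|}\quad\text{for almost every }(k,\omega)\in(0,k_0)\times N .
\]
Away from $\pm e_1$, the function $\omega_1$ is part of a system of local coordinates on the sphere. Therefore $\int_N|\omega_1-a_k|^{-2}\,d\omega=+\infty$ for every $k<k_0$. This contradicts $\widehat\eta\in L^2(\R^{n-1})$. Thus $c^2\le gh$, and the theorem is proved.
\end{proof}

\begin{remark}{\rm
The derivation of \eqref{key} is also valid for $n=2$. In that case $\omega=\pm1$, and no contradiction arises for $c^2>gh$. If $\eta$ is integrable, one finds instead $(c^2-gh)\int\eta=h\beta+cP_1>0$, in agreement with Starr's identity for gravity waves \cite{Starr}.}
\end{remark}

\begin{proof}[Proof of Corollary~$\ref{sign}$]
Since $c^2<gh$, formula \eqref{polar} gives
\[
\widehat\eta(k\omega)=m(\omega)+o(1),\qquad m(\omega)=-\frac{Q(\omega)}{gh-c^2\omega_1^2}.
\]
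The function $m$ is continuous, and it is not constant because
\[
m(e_1)=-\frac{h\beta+cP_1}{gh-c^2}<-\frac\beta g=m(e_2).
\]
So $\widehat\eta$ is essentially bounded near the origin but has no continuous representative. In particular, $\eta\notin L^1(\R^{n-1})$.

Let $\rho\ge0$ be a Schwartz function such that $\rho(0)=1$ and $\widehat\rho$ has compact support. By Plancherel's theorem, $\int\eta(x)\,\rho(x/R)\,dx$ stays bounded as $R\to+\infty$. If one of the functions $\max(\pm\eta,0)$ were integrable, then so would be the other, by Fatou's lemma. This is impossible since $\eta\notin L^1(\R^{n-1})$. The last assertions follow because $\eta$ is bounded.
\end{proof}

\section{Proof of the non-existence theorem in dimension $n=3$}\label{sec3}

The case $g=0$ of Theorem~\ref{main} is contained in Theorem~\ref{main2}. We nevertheless begin with a direct proof of it, which uses only the balancing formula and will serve again in Section~\ref{sec4}. We then turn to $g>0$.

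\subsection{The case $g=0$}

As in \cite{HLSWW}, the conclusion rests on a logarithmic divergence.

\begin{lemma}\label{log}
Let $c\ge0$, $\sigma\ge0$ and $\beta\ge0$. Let $\widehat\eta\in L^2(\R^2)$, and let $\widehat\psi$ be a function on $\R^2\setminus\{0\}$ satisfying \eqref{psiL2}. If
\[
ic\,\xi_1\widehat\psi(\xi)-\sigma k^2\,\widehat\eta(\xi)=\beta+o(1)\quad\text{as }\xi\to0,
\]
then $\beta=0$.
\end{lemma}

\begin{proof}
Suppose that $\beta>0$. For $0<\delta<1/2$, consider the cusp
\[
E=\big\{\xi\in\R^2:\ 0<\xi_2<\delta,\ |\xi_1|<\xi_2^3\big\}.
\]
In $E$ one has $|\xi_1|\le k^3$ and $k^2\le2\xi_2^2$. If $\delta$ is small enough, then
\[
\frac{\beta}{2k^2}\le c\,k\,|\widehat\psi(\xi)|+\sigma\,|\widehat\eta(\xi)|\quad\text{for almost every }\xi\in E .
\]
The right-hand side belongs to $L^2(E)$. The left-hand side does not, since
\[
\int_E\frac{d\xi}{k^4}\ge\int_0^\delta\frac{2\xi_2^3}{4\xi_2^4}\,d\xi_2=+\infty .\qedhere
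\]
\end{proof}

For $n=3$ and $g=0$, Proposition~\ref{bal} and Lemma~\ref{log} give $\beta=0$. By Lemma~\ref{rigid}, the wave is trivial. This proves Corollary~\ref{cap}.

\subsection{The case $g>0$}

Suppose that there is a non-trivial solitary wave with $c^2\ge gh$. By Theorem~\ref{main2}, we must have $c^2=gh$. Then
\[
D(\xi)=-gh\,\xi_2^2+O(k^4)\quad\text{as }\xi\to0 .
\]
This time we use a cusp around the direction of propagation,
\[
E'=\big\{\xi\in\R^2:\ 0<\xi_1<\delta,\ |\xi_2|<\xi_1^2\big\}.
\]
In $E'$ one has $|D(\xi)|\le C\xi_1^4$, whereas the right-hand side of \eqref{key} equals $(h\beta+cP_1+o(1))\,\xi_1^2$. Since $h\beta+cP_1>0$, there is $\gamma>0$ such that, for $\delta$ small enough, $|\widehat\eta(\xi)|\ge\gamma\,\xi_1^{-2}$ almost everywhere in $E'$. Hence
\[
\int_{E'}|\widehat\eta|^2\,d\xi\ge2\gamma^2\int_0^\delta\frac{d\xi_1}{\xi_1^2}=+\infty ,
\]
which contradicts $\eta\in L^2(\R^2)$. This finishes the proof of Theorem~\ref{main}.\hfill$\Box$

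\begin{remark}{\rm
In dimension $n$, the last integral becomes $\int_0^\delta\xi_1^{2n-8}\,d\xi_1$, which is finite for $n\ge4$. We do not know whether the critical speed can be attained in these dimensions.}
\end{remark}

\section{Non-existence for time-periodic and rotational capillary waves}\label{sec4}

The proof given for $g=0$ needs irrotationality only near the bottom, and it survives averaging in time. We now take $n=3$, $g=0$, $\sigma>0$ and $c\ge0$. With $U=u-c\,e_1$, the free boundary Euler equations in the moving frame read
\begin{equation}\label{euler}
\left\{\begin{array}{ll}
u_t+(U\cdot\nabla)u+\nabla p=0,\quad\dv u=0&\text{in }\Omega_t,\\[2pt]
u\cdot e_z=0&\text{on }B,\\[2pt]
V=U\cdot\nu,\quad p=\sigma\kappa&\text{on }S_t,
\end{array}\right.
\end{equation}
where $V$ is the normal velocity of $S_t$.

We consider solutions for which $S_t$ is smooth and depends smoothly on $t$, and $u$ and $p$ are smooth up to the boundary. Such a solution is called \emph{localized and periodic} if the following conditions hold for some $T>0$.
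\begin{itemize}
\item[(P1)] $\Omega_{t+T}=\Omega_t$ and $u(t+T)=u(t)$ for all $t\in\R$.
\item[(P2)] The domains $\Omega_t$ satisfy (H1) with fixed $h_0$, $H$ and $R_0$, and the norms $\|\eta(t)\|_{H^1(\{|x|>R_0\})}$ and $\|u(t)\|_{L^2(\Omega_t)}$ are bounded.
\item[(P3)] For $0\le t\le T$, the vorticity $\curl u$ vanishes outside a compact subset of $\{(t,x,z):\ 0\le t\le T,\ (x,z)\in\Omega_t\}$.
\end{itemize}
This class contains travelling breathers, as well as steady waves carrying a submerged vortex ring.

\begin{theorem}\label{periodic}
Consider a localized and periodic solution of \eqref{euler}. Suppose that $c>0$, or that $c=0$ and $\curl u\equiv0$. Then $u\equiv0$ and $\Omega_t=\Omega_*$ for all $t$.
\end{theorem}

\begin{proof}
By (P3), after decreasing $h_0$ we may assume that $u=\nabla\phi$ in the layer $\{0\le z<h_0\}$, with $\phi$ smooth, and harmonic in space. Let $b$ be the trace of $\phi$ on $B$. As in Section~\ref{sec2}, $\nabla b(t)$ is bounded in $L^2\cap L^\infty(\R^2)$. Bernoulli's law in the layer gives
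\[
p=c\,b_{x_1}-b_t-\tfrac12|\nabla b|^2+\lambda(t)\quad\text{on }B,
\]
for some function $\lambda$.

Let $w=u\cdot e_z$ and $\psi=b+\int w\,dz$, the integral being taken over the vertical sections of $\Omega_t$. Define $\eta(t)$ by \eqref{defeta}, and $\mu(t)$ by \eqref{defmu} with $u$ in place of $\nabla\phi$. By (P2), the functions $\eta(t)$ and $\psi(t)-b(t)$ are bounded in $L^2(\R^2)$, and the total variation of $\mu(t)$ is bounded. For $\zeta\in C_c^\infty(\R^2)$, the transport theorem and \eqref{euler} give
\[
\frac{d}{dt}\int_{\Omega_t}\zeta\,w=\int_{\Omega_t}w\,U\cdot\nabla\zeta-\sigma\int_{S_t}\zeta\kappa\,\nu_z+\int_B\zeta\,p .
\]
In view of \eqref{kappa}, this means that
\begin{equation}\label{baltime}
-\psi_t+c\,\psi_{x_1}+\sigma\Delta\eta+\lambda(t)=\frac12|\nabla b|^2+\dv\mu .
\end{equation}

We average \eqref{baltime} over a period. By (P1), the function $\psi(T)-\psi(0)$ is constant, and constants do not affect the Fourier transform away from the origin. Thus the time averages of $\psi$ and $\eta$ satisfy the assumptions of Lemma~\ref{log}, with
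\[
\beta=\frac1{2T}\int_0^T\!\!\int_{\R^2}|\nabla b|^2\,dx\,dt .
\]
Therefore $\nabla b\equiv0$.

Let $O_t$ be the connected component of $\Omega_t\setminus\supp\curl u(t)$ which contains the layer $\{0<z<h_0\}$. The field $u(t)$ is harmonic in $O_t$, so it vanishes there by unique continuation. Note that $O_t$ contains $\Omega_t\cap\{|x|>R\}$, for some $R\ge R_0$ independent of $t$.

Suppose first that $c>0$. The flow of $U$ is complete, since $u$ vanishes for $|x|>R$. By Helmholtz's theorem it transports the support of the vorticity, and hence it maps $O_s$ onto $O_t$ for all $s$ and $t$. In these sets $U=-c\,e_1$. Together with (P1), this gives
\[
O_t=O_{t+T}=O_t-cT\,e_1 .
\]
So $O_t$ is the subgraph of a continuous function which is periodic in $x_1$ and equals $h+\eta(t)$ for $|x|>R$. Since $\eta(t)$ is square integrable, $O_t=\Omega_*$.

The plane $\{z=h\}$, being part of $\partial O_t$, is then covered by the disjoint closed sets $S_t$ and $\supp\curl u(t)$. It meets the first one, so it is contained in $S_t$. As $\Omega_t$ is connected, we conclude that $\Omega_t=\Omega_*=O_t$ and $u\equiv0$.

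Suppose now that $c=0$ and $\curl u\equiv0$. Then $O_t=\Omega_t$ and $u\equiv0$. Hence $S=S_t$ is at rest and $p$ is constant in space, so that $\kappa$ is constant on $S$. The left-hand side of \eqref{kappa} then equals $\kappa\int\zeta\,dx$. Taking $\zeta=\rho(x/j)$ with $\rho\in C_c^\infty(\R^2)$ and $\int\rho=1$, and letting $j\to+\infty$, we find that $\kappa=0$.

Each component of $S$ is therefore a properly embedded minimal surface contained in a slab. By the half-space theorem of Hoffman and Meeks \cite{HM}, a connected, proper minimal surface contained in a half-space of $\R^3$ is a plane. It follows from (H1) that $S=\{z=h\}$.
\end{proof}

\begin{remark}{\rm
Vorticity cannot be allowed when $c=0$. Indeed, Gavrilov \cite{Gav} constructed non-trivial smooth steady Euler flows with compact support, and such a flow can be placed under a flat surface. Vorticity which is not localized also changes the picture: in the plane, pure capillary solitary waves exist on flows with constant vorticity \cite{HLTZ}.}
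\end{remark}

\end{document}
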